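\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}
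\newcommand{\htop}{\mathrm{h}}
\newcommand{\DB}[1]{\underline{\Omega}^0_{#1}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}

\begin{document}
\title[Pure descent of Du Bois singularities]{Pure descent of Du Bois
singularities\\via Koszul homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Godfrey and Murayama showed that a cyclically pure subring of a Noetherian
  \(\QQ\)-algebra with Du Bois singularities again has Du Bois singularities.
  We give a short proof of their theorem, with no excellence or finiteness
  assumptions.
  It rests on a criterion for Du Bois singularities in terms of the Koszul
  homology of the maximal ideal.
  This criterion passes from a complete local ring to its approximations by
  local rings of finite type schemes, so Hodge theory is needed only for
  projective schemes over a field.
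  We also find that a Noetherian local \(\QQ\)-algebra is Du Bois if and only
  if its completion is.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
A ring map \(R \to S\) is \textsl{cyclically pure} if \(R/I \to S/IS\) is
injective for all ideals \(I \subseteq R\), and is \textsl{pure} if
\(N \to N \otimes_R S\) is injective for all \(R\)-modules \(N\).
Faithfully flat maps and inclusions of direct summands have both properties.
Since the work of Hochster and Roberts \cite{HR74}, several classes of
singularities have been shown to pass from \(S\) to \(R\) along such maps.
\begin{enumerate}[label=(\textup{\Roman*})]
  \item For rings essentially of finite type over \(\CC\), this was done for
    rational singularities by Boutot \cite{Bou87} and for singularities of klt
    type by Zhuang \cite{Zhu24}.
    Kov\'acs treated Du Bois singularities when \(R \to S\) splits
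    \cite[Corollary 2.4]{Kov99}.
  \item Godfrey and Murayama \cite{GM} treated Du Bois singularities for all
    cyclically pure maps of Noetherian \(\QQ\)-algebras.
\end{enumerate}

The proof in \cite{GM} is the only one we know of in this generality.
It detects Du Bois singularities with local cohomology, and its main task is to
extend a surjectivity theorem for local cohomology from varieties to Noetherian
local rings.
For this, \(\Spec(R)\) is compactified by an inverse limit of Zariski--Riemann
spaces.
Hodge theory is carried over to that limit, and the closed point is then
separated from an ind-constructible boundary using cohomology with supports.
\begin{question}\label{ques:main}
  Can one instead transfer the hypothesis on \(R\) to rings essentially of
  finite type over a field, and do all of the Hodge theory there?
\end{question}

\subsection{Main results}
We answer Question \ref{ques:main} affirmatively, and obtain a short proof of
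the main theorem of \cite{GM}.
Throughout, Du Bois singularities are taken with respect to the h topology, as
in that paper (see Definition \ref{def:db}).
\begin{alphthm}[Godfrey--Murayama]\label{thm:main}
  Suppose that \(R\) and \(S\) are Noetherian \(\QQ\)-algebras, that \(S\) is
  Du Bois, and that there is a cyclically pure map \(R \to S\).
  Then \(R\) is Du Bois.
\end{alphthm}
The proof also gives the following characterization, which we have not seen
stated elsewhere.
Here \(H_i(\bx;-)\) denotes Koszul homology.
\begin{alphcor}\label{cor:char}
  Let \((R,\fm)\) be a Noetherian local \(\QQ\)-algebra, and let \(\bx\)
  generate \(\fm\).
  The following are equivalent.
  \begin{enumerate}[label=\((\roman*)\),ref=\roman*]
    \item\label{cor:chardb} \(R\) is Du Bois.
    \item\label{cor:charkos} \(H_i(\bx;R) \to H_i(\bx;\DB{R})\) is injective
      for every \(i\).
    \item\label{cor:charhat} The completion \(\hat{R}\) is Du Bois.
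  \end{enumerate}
\end{alphcor}
We do not discuss the variants in \cite{GM} for pairs or in other
characteristics.

\subsection{Outline}
Section \ref{sect:htop} collects standard facts about the h topology.
In Section \ref{sect:koszul}, we prove the statement that replaces the key
injectivity theorem of \cite{GM}.
\begin{alphthm}\label{thm:key}
  Let \((R,\fm)\) be a Noetherian local \(\QQ\)-algebra, and let \(\bx\)
  generate \(\fm\).
  If the maps
  \begin{equation}\label{eq:koszul}
    H_i(\bx;R) \longrightarrow H_i\bigl(\bx;\DB{R}\bigr)
  \end{equation}
  are injective for all \(i\), then they are bijective for all \(i\), and
  \(\hat{R}\) is Du Bois.
\end{alphthm}
The reason for using Koszul homology is as follows.
Write a complete local ring \(R\) as a filtered colimit of local rings
\(A_\lambda\) essentially of finite type over a field.
The dimensions of the \(A_\lambda\) are usually unbounded, and there is no
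natural map \(H^i_{\fm_\lambda}(A_\lambda) \to H^i_{\fm_\mu}(A_\mu)\).
Koszul homology, however, is computed by a finite free resolution of \(R\) over
a power series ring, and by Popescu's theorem this resolution descends to a
finite stage.
The resulting rings \(A_\lambda\) inherit the injectivity of \eqref{eq:koszul}.
Each of them is then Du Bois, and hence so is \(R\).
To reach rings that are not complete, we check on valuation rings that
\eqref{eq:koszul} is unchanged by completion.

Popescu's theorem is the one deep input that is not used in \cite{GM}.
In exchange, we need no Zariski--Riemann spaces, local cohomology, or local
duality, and we compactify and resolve only varieties.

In Section \ref{sect:proofs}, we deduce Theorem \ref{thm:main} and Corollary
\ref{cor:char} from the fact that pure maps are injective on Koszul homology.

\subsection*{Conventions}
From now on, rings are commutative \(\QQ\)-algebras.
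They are not assumed Noetherian unless we say so.
Fields count as valuation rings.
For a sequence \(\bx = x_1,\ldots,x_n\) in \(A\) with \(n \ge 1\), the Koszul
complex \(K(\bx)\) lies in cohomological degrees \(-n,\ldots,0\).
For a complex \(M\), we set \(K(\bx;M) = K(\bx) \otimes_A M\) and
\(H_i(\bx;M) = H^{-i}(K(\bx;M))\) for \(i \in \mathbb{Z}\).
These modules are killed by \((\bx)\).

\section{Du Bois singularities via the h topology}\label{sect:htop}
\subsection{The h topology}
For a quasi-compact separated \(\QQ\)-scheme \(X\), let \(X_\htop\) be the
category of finitely presented \(X\)-schemes, with the topology generated by
finite Zariski coverings and proper surjections.
Let \(\cO_\htop\) be the sheafification of the structure presheaf, and let
\(\rho\colon X_\htop \to X_{\mathrm{Zar}}\) be the natural morphism of sites.
\begin{definition}[{see \cite[Definition 2.4]{GM}}]\label{def:db}
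  Set \(\DB{X} = \RR\rho_*\cO_\htop\).
  The scheme \(X\) is \textsl{Du Bois} if \(\cO_X \to \DB{X}\) is a
  quasi-isomorphism.
  A ring \(A\) is \textsl{Du Bois} if \(\Spec(A)\) is.
  We also set
  \[
    \DB{A} = \RR\Gamma\bigl(\Spec(A)_\htop,\cO_\htop\bigr) \in D^{\ge 0}(A).
  \]
  This complex and the map \(A \to \DB{A}\) are functorial in \(A\).
\end{definition}
We will use three known properties of this topology.
\begin{theorem}\label{thm:hfacts}\leavevmode
  \begin{enumerate}[label=\((\roman*)\),ref=\roman*]
    \item\label{h:ft}
      Let \(X\) be separated and of finite type over a field of characteristic
      zero, and let \(\varepsilon\colon X_\bullet \to X\) be a cubical
      hyperresolution of \(X_{\mathrm{red}}\).
      Then \(\DB{X} \cong \RR\varepsilon_*\cO_{X_\bullet}\).
      In particular, \(\DB{X}\) has bounded coherent cohomology, and \(X\) is
      Du Bois if it is smooth.
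    \item\label{h:colim}
      The functors \(A \mapsto H^i(\DB{A})\) commute with filtered colimits.
    \item\label{h:points}
      A map \(\mathcal{F} \to \mathcal{G}\) of abelian presheaves on
      \(\Spec(A)_\htop\) induces an isomorphism on sheafifications if
      \[
        \varinjlim_{A' \to V} \mathcal{F}(\Spec A') \longrightarrow
        \varinjlim_{A' \to V} \mathcal{G}(\Spec A')
      \]
      is bijective for every \(A\)-algebra \(V\) that is a valuation ring.
      Here \(A'\) runs over the finitely presented \(A\)-algebras mapping to
      \(V\).
  \end{enumerate}
\end{theorem}
Statement \((\ref{h:ft})\) is \cite[Theorem 4.16]{Lee09} and
\cite[Theorem 7.12]{HJ14}.
Statement \((\ref{h:colim})\) is the limit theorem
\cite[Expos\'e VI, Corollaire 8.7.7]{SGA4}.
It applies because finitely presented schemes, finite Zariski coverings, and
proper surjections descend to a finite stage \cite[\S8]{EGA}, and because
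\(\cO_\htop\) is the sheaf associated to \(\mathbb{A}^1\) over every base.

Statement \((\ref{h:points})\) is found in \cite{GL01} and
\cite[Theorems 2.3 and 2.6]{GK15} for Noetherian \(A\), and the same argument
works for any \(A\).
Indeed, coverings have finite refinements, so the topos has enough points by
Deligne's theorem \cite[Expos\'e VI, Proposition 9.0]{SGA4}.
The stalk at a point is a colimit as above, for some \(A\)-algebra \(V\) such
that \(V\)-valued points lift along all coverings.
The empty covering of the empty scheme shows that \(V \ne 0\).
The covering of \(\{uv = 0\} \subseteq \mathbb{A}^2_A\) by the two axes shows
that \(V\) is a domain.
The covering of \(\mathbb{A}^2_A\) by the two charts of the blowup of the origin
shows that, of any two elements of \(V\), one divides the other.

\subsection{Du Bois rings}
\begin{lemma}\label{lem:basic}
  Let \(A\) be a ring.
  \begin{enumerate}[label=\((\roman*)\),ref=\roman*]
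    \item\label{b:loc}
      The formation of \(\DB{A}\) commutes with localization.
      Hence \(A\) is Du Bois if and only if \(A \to \DB{A}\) is a
      quasi-isomorphism.
      This condition passes to localizations and filtered colimits, and can be
      checked at prime ideals.
    \item\label{b:red}
      We have \(\DB{A} \cong \DB{A_{\mathrm{red}}}\).
      In particular, Du Bois rings are reduced.
    \item\label{b:val} Valuation rings are Du Bois.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \((\ref{b:loc})\).
  If \(A\) is finitely generated over \(\QQ\) and \(f \in A\), then
  \((\DB{A})_f \cong \DB{A_f}\) by the coherence in Theorem
  \ref{thm:hfacts}\((\ref{h:ft})\).
  The general case follows by taking filtered colimits.
  Thus the cohomology sheaves of \(\DB{\Spec(A)}\) are the quasi-coherent
  sheaves associated to the modules \(H^i(\DB{A})\).
  Together with Theorem \ref{thm:hfacts}\((\ref{h:colim})\), this gives the
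  other assertions.

  \((\ref{b:red})\).
  If \(N\) is a finitely generated nilpotent ideal, then \(\Spec(A/N) \to
  \Spec(A)\) is both a covering and a monomorphism, so it is an isomorphism of
  h sheaves.
  Now take the colimit over \(N\).
  It follows that \(A \to H^0(\DB{A})\) kills all nilpotent elements.

  \((\ref{b:val})\).
  Let \(A_0\) be a finitely generated \(\QQ\)-subalgebra of a valuation ring
  \(V\).
  By the valuative criterion of properness, \(\Spec(V) \to \Spec(A_0)\) lifts to
  a resolution of singularities of \(\Spec(A_0)\).
  The lift lands in an affine open subset, whose coordinate ring is a smooth
  subalgebra of \(V\) containing \(A_0\).
  So \(V\) is a filtered union of smooth \(\QQ\)-algebras, as was first shown by
  Zariski, and \((\ref{b:loc})\) applies.
\end{proof}

\section{The Koszul criterion}\label{sect:koszul}
We prove Theorem \ref{thm:key} first for local rings of finite type schemes,
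then for complete local rings, and then in general.
In this section, \(k\) is a field of characteristic zero.

\subsection{The Hodge-theoretic input}
As in \cite{GM}, Hodge theory enters only through the following statement.
\begin{theorem}[{\cite[Th\'eor\`eme 4.5]{DB81}; see
  \cite[Lemma 3.1]{MSS17}}]\label{thm:hodge}
  If \(X\) is a projective \(k\)-scheme, not necessarily reduced, then
  \(H^i(X,\cO_X) \to \mathbb{H}^i(X,\DB{X})\) is surjective for all \(i\).
\end{theorem}
The references take \(k = \CC\).
For general \(k\), descend \(X\) and a hyperresolution to a finitely generated
subfield, embed that subfield in \(\CC\), and use flat base change.

The next consequence is due to Kov\'acs and Schwede \cite[Theorem 3.3]{KS16};
the non-reduced case is \cite[Lemma 3.2]{MSS17}.
We include their argument, for which double covers are enough.
\begin{proposition}\label{prop:ks}
  Let \(P\) be the local ring of a smooth \(k\)-variety at a \(k\)-point, and
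  let \(A\) be a quotient ring of \(P\).
  Then \(\Ext^j_P(\DB{A},P) \to \Ext^j_P(A,P)\) is injective for all \(j\).
\end{proposition}
\begin{proof}
  By resolution of singularities, \(P\) is a local ring of a smooth projective
  variety \(M\).
  Let \(X \subseteq M\) be the scheme-theoretic closure of \(\Spec(A)\), let
  \(L\) be very ample on \(M\), and fix a cubical hyperresolution \(X_\bullet\)
  of \(X_{\mathrm{red}}\).
  For \(m > 0\), let \(\pi\colon Y \to X\) be the double cover defined by a
  general section of \(L^{2m}\), so that
  \(\pi_*\cO_Y = \cO_X \oplus L^{-m}|_X\).
  By Bertini's theorem, the finitely many terms of \(X_\bullet \times_X Y\) are
  smooth, and they form a hyperresolution of \(Y_{\mathrm{red}}\).
  The projection formula therefore gives
  \(\pi_*\DB{Y} \cong \DB{X} \otimes \pi_*\cO_Y\), compatibly with the maps from
  \(\pi_*\cO_Y\).
  Applying Theorem \ref{thm:hodge} to \(Y\) and taking the second summand, we
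  find that
  \[
    H^i(M,\cO_X \otimes L^{-m}) \longrightarrow
    \mathbb{H}^i\bigl(M,\DB{X} \otimes L^{-m}\bigr)
  \]
  is surjective for all \(i\).
  By Serre duality, \(\Ext^j_M(\DB{X},\omega_M \otimes L^m) \to
  \Ext^j_M(\cO_X,\omega_M \otimes L^m)\) is injective for all \(j\).
  For \(m \gg 0\), Serre vanishing identifies this map with
  \(H^0(M,\varphi \otimes L^m)\), where
  \[
    \varphi\colon \sExt^j_M\bigl(\DB{X},\omega_M\bigr) \longrightarrow
    \sExt^j_M(\cO_X,\omega_M).
  \]
  Thus \(\ker(\varphi) \otimes L^m\) has no nonzero global sections for
  \(m \gg 0\), so \(\ker(\varphi) = 0\).
  Now take stalks.
\end{proof}
We combine this with Nakayama's lemma, in the spirit of the proofs that rational
and Du Bois singularities deform \cite{Elk78}, \cite[Theorem 4.1]{KS16}.
\begin{lemma}\label{lem:ft}
  With \(P\) and \(A\) as in Proposition \ref{prop:ks}, suppose that
  \(k \Lotimes_P A \to k \Lotimes_P \DB{A}\) is injective on cohomology.
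  Then \(A\) is Du Bois.
\end{lemma}
\begin{proof}
  Both \(A\) and \(\DB{A}\) are perfect complexes over the regular ring \(P\).
  Write \((-)^\vee = \RR\!\Hom_P(-,P)\) and form the exact triangle
  \[
    \bigl(\DB{A}\bigr)^\vee \overset{\alpha}{\longrightarrow} A^\vee
    \overset{\beta}{\longrightarrow} Q \xrightarrow{+1}.
  \]
  By biduality, it suffices to show that \(Q = 0\).
  By Proposition \ref{prop:ks}, \(\alpha\) is injective on cohomology, so
  \(\beta\) is surjective on cohomology.
  The map \(k \Lotimes_P \alpha\) is the \(k\)-linear dual of the map in the
  hypothesis.
  It is therefore surjective on cohomology, so \(k \Lotimes_P \beta\) is zero on
  cohomology.

  Suppose that \(Q \ne 0\), and let \(j\) be maximal with \(H^j(Q) \ne 0\).
  The composition
  \[
    H^j(A^\vee) \longrightarrow H^j(Q) \longrightarrow
    H^j\bigl(k \Lotimes_P Q\bigr) = k \otimes_P H^j(Q)
  \]
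  is surjective.
  It is also zero, since it factors through \(H^j(k \Lotimes_P \beta)\).
  This contradicts Nakayama's lemma.
\end{proof}

\subsection{Complete local rings}
We need Popescu's theorem only for power series rings.
\begin{theorem}[{\cite{Pop86}; \cite[Tag 07GC]{Stacks}}]\label{thm:popescu}
  The ring \(k[[X_1,\ldots,X_n]]\) is a filtered colimit of smooth
  \(k\)-algebras.
\end{theorem}
Approximating a complete local ring together with a free resolution is an idea
that goes back to Peskine and Szpiro \cite{PS73}; see also \cite[\S1]{BdJ14}.
\begin{proposition}\label{prop:complete}
  Let \((R,\fm)\) be a complete Noetherian local \(\QQ\)-algebra, and let
  \(\bx\) generate \(\fm\).
  If the maps \eqref{eq:koszul} are injective for all \(i\), then \(R\) is
  Du Bois.
\end{proposition}
\begin{proof}
  Choose a coefficient field \(k \subseteq R\), and write \(R\) as a quotient of
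  \(T = k[[X_1,\ldots,X_n]]\) via \(X_i \mapsto x_i\).
  The Koszul complex on the \(X_i\) resolves \(k\), so the hypothesis says that
  \(k \Lotimes_T R \to k \Lotimes_T \DB{R}\) is injective on cohomology.
  Let \(F\) be a finite free resolution of \(R\) over \(T\) whose term in degree
  zero is \(T\).

  Localize the algebras in Theorem \ref{thm:popescu} at the contractions of the
  maximal ideal of \(T\).
  This gives \(T = \varinjlim P_\lambda\), where each \(P_\lambda\) is the local
  ring of a smooth \(k\)-variety at a \(k\)-point and all maps are local.
  Choose \(\lambda_0\) such that the \(X_i\) lift to \(P_{\lambda_0}\) and \(F\)
  descends to a bounded complex of finite free \(P_{\lambda_0}\)-modules.
  For \(\lambda \ge \lambda_0\), let \(F_\lambda\) be the base change of this
  complex to \(P_\lambda\).
  Then \(A_\lambda = H_0(F_\lambda)\) is a quotient ring of \(P_\lambda\), and
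  \(R = \varinjlim A_\lambda\).

  We claim that \(F_\lambda\) is a resolution of \(A_\lambda\).
  The map \(\hat{P}_\lambda \to T\) of complete local rings is surjective, since
  its image contains \(k\) and the \(X_i\).
  Both rings are regular, so the kernel is generated by a regular sequence.
  Now if \(G\) is a complex of finite free modules over a Noetherian local ring
  and \(t\) is a nonzerodivisor in the maximal ideal, then \(H_i(G)/tH_i(G)\)
  embeds in \(H_i(G/tG)\).
  Hence \(H_i(G/tG) = 0\) implies \(H_i(G) = 0\).
  Starting from \(F\) and applying this once for each element of the regular
  sequence, we get \(H_i(F_\lambda \otimes \hat{P}_\lambda) = 0\) for \(i > 0\).
  The claim follows by faithful flatness.

  By the claim, \(T \Lotimes_{P_\lambda} A_\lambda \to R\) is a
  quasi-isomorphism.
  Hence so is the left arrow in the commutative diagram
  \[
    \begin{tikzcd}
      k \Lotimes_{P_\lambda} A_\lambda \rar \dar
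      & k \Lotimes_{P_\lambda} \DB{A_\lambda} \dar\\
      k \Lotimes_T R \rar & k \Lotimes_T \DB{R}.
    \end{tikzcd}
  \]
  The bottom arrow is injective on cohomology, so the top arrow is too.
  By Lemma \ref{lem:ft}, every \(A_\lambda\) is Du Bois.
  Their colimit \(R\) is Du Bois by Lemma \ref{lem:basic}\((\ref{b:loc})\).
\end{proof}

\subsection{Invariance under completion}
For an ideal \(I \subseteq A\), call a ring map \(A \to B\) an
\textsl{\(I\)-adic isomorphism} if \(A/I^r \to B/I^rB\) is bijective for all
\(r\).
The following is an instance of the formal gluing theorem of Bhatt and Mathew
\cite[Theorems 4.1 and 6.4]{BM21}.
We borrow their strategy of reducing to valuation rings, and give a direct proof
that avoids the arc topology.
\begin{proposition}\label{prop:formal}
  Let \(\bx\) be a finite sequence in a ring \(A\), and let \(A \to B\) be an
  \((\bx)\)-adic isomorphism.
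  Then \(K(\bx;\DB{A}) \to K(\bx;\DB{B})\) is a quasi-isomorphism.
\end{proposition}
\begin{proof}
  \emph{Step 1. Reduction to valuation rings.}
  Let \(g\colon \Spec(B)_\htop \to \Spec(A)_\htop\) be the morphism of sites
  given by base change.
  The map in question is obtained by applying \(\RR\Gamma\) to
  \(K(\bx;\cO_\htop) \to K(\bx;\RR g_*\cO_\htop)\).
  On cohomology sheaves, the latter map induces the sheafifications of
  \[
    H_i\bigl(\bx;\DB{A'}\bigr) \longrightarrow
    H_i\bigl(\bx;\DB{A' \otimes_A B}\bigr),
  \]
  viewed as maps of presheaves in the finitely presented \(A\)-algebra \(A'\).
  Both sides make sense for all \(A\)-algebras and commute with filtered
  colimits, by Theorem \ref{thm:hfacts}\((\ref{h:colim})\).
  By Theorem \ref{thm:hfacts}\((\ref{h:points})\), it suffices to treat
  \(V \to V \otimes_A B\) for valuation rings \(V\) over \(A\).
  This map is again an \((\bx)\)-adic isomorphism, and it is surjective if
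  \(A \to B\) is.

  So assume that \(A = V\) is a valuation ring.
  One element \(t\) of \(\bx\) divides the others, so
  \(K(\bx) \cong K(t,0,\ldots,0)\) is a direct sum of shifts of \(K(t)\).
  We may therefore replace \(\bx\) by \(t\).
  If \(t\) is a unit then both complexes are acyclic, and if \(t = 0\) then
  \(B = V\).
  We may thus assume that \(t\) is a nonzero nonunit.
  Then \(t^r \notin t^{r+1}V\) for all \(r\), so
  \begin{equation}\label{eq:notnilp}
    \text{\(t\) is not nilpotent in the target of any \((t)\)-adic isomorphism
    out of \(V\).}
  \end{equation}

  \emph{Step 2. The proposition holds for all surjective maps.}
  By Step 1, we need only consider a surjection \(V \to B\).
  Proper radical ideals of \(V\) are prime, so by \eqref{eq:notnilp} we have
  \(B_{\mathrm{red}} = V/\fp\) for a prime \(\fp\) with \(t \notin \fp\).
  Since \(V/\fp\) is a valuation ring, Lemma \ref{lem:basic} identifies
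  \(\DB{V} \to \DB{B}\) with \(V \to V/\fp\).
  Every element of \(\fp\) is divisible by \(t\), and the quotient lies in
  \(\fp\).
  Thus \(t\) acts bijectively on \(\fp\), and \(K(t;\fp)\) is acyclic, as
  required.\smallskip

  \emph{Step 3. The general case.}
  With \(V \to B\) and \(t\) as in Step 1, consider the \((t)\)-adic
  isomorphisms
  \[
    V \longrightarrow B \longrightarrow B' = (1+tB)^{-1}B \longrightarrow
    W = B'\Big/\bigcap_r t^rB'.
  \]
  The proposition holds for \(B \to B'\) by Lemma
  \ref{lem:basic}\((\ref{b:loc})\), since \(1+tB\) acts as the identity on
  Koszul homology.
  It holds for \(B' \to W\) by Step 2.
  It therefore suffices to prove it for \(V \to W\).

  We claim that \(W\) is a valuation ring.
  Given \(0 \ne b \in W\), choose \(r\) with \(b \notin t^rW\), and write
  \(b = v + t^{r+1}c\) with \(v \in V\) and \(c \in W\).
  Then \(v \notin t^rV\), so \(t^r = vw\) for some \(w \in V\), and
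  \[
    b = v(1 + twc).
  \]
  The second factor is a unit, because \(t\) lies in the Jacobson radical of
  \(W\).
  So, up to a unit, every nonzero element of \(W\) comes from \(V\) and divides
  a power of \(t\).
  The first property shows that divisibility in \(W\) is a total relation.
  The second property and \eqref{eq:notnilp} show that \(W\) is a domain.
  This proves the claim.

  Now \(V\) and \(W\) are Du Bois by Lemma \ref{lem:basic}\((\ref{b:val})\), and
  \(t\) is a nonzerodivisor in each.
  Hence \(K(t;\DB{V}) \to K(t;\DB{W})\) is identified with the isomorphism
  \(V/tV \to W/tW\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
  Consider the commutative diagram
  \[
    \begin{tikzcd}
      K(\bx;R) \rar \dar & K\bigl(\bx;\DB{R}\bigr) \dar\\
      K(\bx;\hat{R}) \rar & K\bigl(\bx;\DB{\hat{R}}\bigr).
    \end{tikzcd}
  \]
  The left arrow is a quasi-isomorphism because \(\hat{R}\) is flat over \(R\)
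  and the modules \(H_i(\bx;R)\) have finite length.
  The right arrow is a quasi-isomorphism by Proposition \ref{prop:formal}.
  So the bottom arrow is injective on cohomology, and \(\hat{R}\) is Du Bois by
  Proposition \ref{prop:complete}.
  The bottom arrow is then a quasi-isomorphism, and hence so is the top arrow.
\end{proof}

\section{Proofs of the main results}\label{sect:proofs}
As in \cite{GM}, we pass from cyclic purity to purity using a theorem of
Hochster.
\begin{theorem}[{\cite{Hoc77}}]\label{thm:hochster}
  Let \(R\) be a Noetherian local ring whose completion is reduced.
  Then every cyclically pure ring map \(R \to S\) is pure.
\end{theorem}
More precisely, the main result of \cite{Hoc77} says that the conclusion holds
exactly in the following two cases: \(\hat{R}\) is Gorenstein of dimension zero;
or \(\hat{R}\) has positive depth and no associated prime \(\fp\) such that
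\(\dim(\hat{R}/\fp) = 1\) and \((\hat{R}/\fp)^{\oplus 2}\) embeds in
\(\hat{R}\).
A reduced local ring satisfies one of these conditions, since its localizations
at associated primes are fields.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Suppose that \(R\) is not Du Bois.
  Following \cite{Kov99,GM}, localize \(R \to S\) at a prime \(\fp\) of \(R\)
  that is minimal among those for which \(R_\fp\) is not Du Bois.
  The map remains cyclically pure, since every ideal of \(R_\fp\) is extended
  from \(R\), and its target remains Du Bois.
  By Lemma \ref{lem:basic}\((\ref{b:loc})\), we may therefore assume that
  \((R,\fm)\) is local and that
  \[
    C = \operatorname{Cone}\bigl(R \longrightarrow \DB{R}\bigr)
  \]
  is nonzero, with all cohomology modules supported at \(\fm\).
  Let \(\bx = x_1,\ldots,x_n\) generate \(\fm\).\smallskip

  We first show that \(R \to S\) is pure.
  Let \(\fn\) run over the primes of \(S\) containing \(\fm S\).
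  Each \(S_\fn\) is Du Bois, so its completion \(\widehat{S_\fn}\) is Du Bois by
  Theorem \ref{thm:key}, and is therefore reduced.
  For every \(r\), the maps
  \[
    R/\fm^r \longrightarrow S/\fm^rS \longrightarrow
    \prod_\fn \widehat{S_\fn}\big/\fm^r\widehat{S_\fn}
  \]
  are injective, the first by cyclic purity and the second by faithful flatness
  of \(S_\fn \to \widehat{S_\fn}\).
  Hence \(\hat{R} \to \prod_\fn \widehat{S_\fn}\) is injective.
  So \(\hat{R}\) is reduced, and \(R \to S\) is pure by Theorem
  \ref{thm:hochster}.\smallskip

  Next, \(H_i(\bx;R)\) is a submodule of the cokernel \(N\) of a differential in
  \(K(\bx;R)\), and \(H_i(\bx;S)\) is a submodule of the corresponding cokernel
  \(N \otimes_R S\) for \(K(\bx;S)\).
  By purity, \(H_i(\bx;R) \to H_i(\bx;S)\) is injective.
  Since \(S\) is Du Bois, this map factors as
  \[
    H_i(\bx;R) \longrightarrow H_i\bigl(\bx;\DB{R}\bigr) \longrightarrow
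    H_i\bigl(\bx;\DB{S}\bigr) \cong H_i(\bx;S).
  \]
  The first arrow is thus injective for all \(i\).
  By Theorem \ref{thm:key} it is bijective for all \(i\), that is, \(K(\bx;C)\)
  is acyclic.\smallskip

  Finally, \(C\) is bounded below, so there is a least \(j\) with
  \(H^j(C) \ne 0\).
  Then
  \[
    H^{j-n}\bigl(K(\bx;C)\bigr) \cong H_n\bigl(\bx;H^j(C)\bigr)
    = \bigl\{c \in H^j(C) : \fm c = 0\bigr\}.
  \]
  The right-hand side is nonzero, because \(\fm\) is an associated prime of
  every nonzero module supported at \(\fm\).
  This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:char}]
  The implication \((\ref{cor:chardb}) \Rightarrow (\ref{cor:charkos})\) is
  clear, and \((\ref{cor:charkos}) \Rightarrow (\ref{cor:charhat})\) is part of
  Theorem \ref{thm:key}.
  For \((\ref{cor:charhat}) \Rightarrow (\ref{cor:chardb})\), apply Theorem
  \ref{thm:main} to the faithfully flat map \(R \to \hat{R}\).
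\end{proof}

\begin{remark}
  Two features of the proof matter when \(R\) is not excellent.
  First, we never assume that the modules \(H^i(\DB{R})\) are finitely
  generated.
  Second, the form of Hochster's theorem that asks only for \(R\) to be reduced
  requires \(R\) to be locally excellent.
  This is why we verified that \(\hat{R}\) is reduced.
\end{remark}

\begin{thebibliography}{MSS17}

\bibitem[BdJ14]{BdJ14}
B. Bhatt and A. J. de Jong, \emph{Lefschetz for local Picard groups},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 833--849.

\bibitem[BM21]{BM21}
B. Bhatt and A. Mathew, \emph{The arc-topology},
Duke Math. J. \textbf{170} (2021), 1899--1988.

\bibitem[Bou87]{Bou87}
J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes
r\'eductifs}, Invent. Math. \textbf{88} (1987), 65--68.

\bibitem[DB81]{DB81}
Ph. Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere},
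Bull. Soc. Math. France \textbf{109} (1981), 41--81.

\bibitem[EGA]{EGA}
A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem[Elk78]{Elk78}
R. Elkik, \emph{Singularit\'es rationnelles et d\'eformations},
Invent. Math. \textbf{47} (1978), 139--147.

\bibitem[GK15]{GK15}
O. Gabber and S. Kelly, \emph{Points in algebraic geometry},
J. Pure Appl. Algebra \textbf{219} (2015), 4667--4680.

\bibitem[GL01]{GL01}
T. G. Goodwillie and S. Lichtenbaum, \emph{A cohomological bound for the
h-topology}, Amer. J. Math. \textbf{123} (2001), 425--443.

\bibitem[GM]{GM}
C. Godfrey and T. Murayama, \emph{Pure subrings of Du Bois singularities are
Du Bois singularities}, arXiv:2208.14429.

\bibitem[HJ14]{HJ14}
A. Huber and C. J\"order, \emph{Differential forms in the h-topology},
Algebr. Geom. \textbf{1} (2014), 449--478.

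\bibitem[Hoc77]{Hoc77}
M. Hochster, \emph{Cyclic purity versus purity in excellent Noetherian rings},
Trans. Amer. Math. Soc. \textbf{231} (1977), 463--488.

\bibitem[HR74]{HR74}
M. Hochster and J. L. Roberts, \emph{Rings of invariants of reductive groups
acting on regular rings are Cohen--Macaulay},
Adv. Math. \textbf{13} (1974), 115--175.

\bibitem[Kov99]{Kov99}
S. J. Kov\'acs, \emph{Rational, log canonical, Du Bois singularities: on the
conjectures of Koll\'ar and Steenbrink},
Compositio Math. \textbf{118} (1999), 123--133.

\bibitem[KS16]{KS16}
S. J. Kov\'acs and K. Schwede, \emph{Du Bois singularities deform},
Minimal models and extremal rays (Kyoto, 2011), Adv. Stud. Pure Math.
\textbf{70}, Math. Soc. Japan, 2016, 49--65.

\bibitem[Lee09]{Lee09}
B. Lee, \emph{Local acyclic fibrations and the de Rham complex},
Homology Homotopy Appl. \textbf{11} (2009), 115--140.

\bibitem[MSS17]{MSS17}
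L. Ma, K. Schwede, and K. Shimomoto, \emph{Local cohomology of Du Bois
singularities and applications to families},
Compos. Math. \textbf{153} (2017), 2147--2170.

\bibitem[Pop86]{Pop86}
D. Popescu, \emph{General N\'eron desingularization and approximation},
Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem[PS73]{PS73}
C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie
locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[SGA4]{SGA4}
M. Artin, A. Grothendieck, and J.-L. Verdier, \emph{Th\'eorie des topos et
cohomologie \'etale des sch\'emas, Tome 2}, Lecture Notes in Math.
\textbf{270}, Springer, 1972.

\bibitem[Stacks]{Stacks}
The Stacks project authors, \emph{The Stacks project},
\url{https://stacks.math.columbia.edu}.

\bibitem[Zhu24]{Zhu24}
Z. Zhuang, \emph{Direct summands of klt singularities}, with an appendix by
S. Lyu, Invent. Math. \textbf{237} (2024), 1683--1695.

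\end{thebibliography}
\end{document}
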